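# Coding over Sliced Information with Any Number of Substitutions

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the sliced channel, a model for DNA storage, data is stored as an unordered set of $M$ binary strings of length $L$. We construct codes that correct $K$ substitutions with redundancy $O(K\log(2ML/K))$, for every $K\le ML$ and every $M\le 2^{(1-\epsilon)L}$. Encoding and decoding are deterministic and take time polynomial in $ML$. A lower bound of the same order holds throughout this range. We also show, non-constructively, that for $M\le 2^{(1-\epsilon)L/2}$ and every $K$, losing the order of the strings costs at most $O(K)$ bits beyond the best classical code of length $ML$.

## I. Introduction

A DNA storage system keeps its data in a large pool of short molecules, and reading the pool does not reveal the order in which they were written. Sima, Raviv and Bruck [1] studied the resulting *sliced channel*. Its input is a set of $M$ binary strings of length $L$, at most $K$ bits are flipped in total, and the decoder sees the resulting set. In practice $L$ is a modest multiple of $\log M$.

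The main theorem of [1] gives explicit codes with redundancy $O(K^2\log ML)$, provided that $M\le 2^{L/(4K+2)}$. The same authors later obtained redundancy $O(K\log ML+K^3)$ for $L=\Omega(K\log M+K^3)$ [2]. Both constructions need strings long enough to be identified even if all $K$ errors strike one of them. When $L=O(\log M)$, they therefore tolerate only a constant number of errors in the entire pool.

This paper removes the restrictions on $K$ and attains the optimal order of redundancy. We do not make every string identifiable on its own. At most $K/t$ strings suffer more than $t$ errors, so the decoder can identify the strings in rounds, for $t=1,2,4,\ldots$. The difficulty is to spend only $O(K)$ bits per round on average.

Section II states the results and Section III reviews earlier work. Section IV proves the existential and lower bounds. Section V constructs a short summary from which a set can be recovered given a noisy copy, and Section VI turns it into a code. Section VII lists what remains open.

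**Remark 1.** Protecting one string of $N$ bits against $K$ substitutions takes $\Theta(K\log(2N/K))$ redundant bits. Our result says that cutting the string into unordered slices changes this only by a constant factor, at every error level, even when efficient algorithms are required.

## II. Preliminaries

A *word* is a set of $M$ distinct *strings* in $\{0,1\}^L$. The ball $\mathcal B_K(W)$ consists of all sets obtained from the word $W$ by flipping at most $K$ bits in total; strings that become equal merge. Two words are *confusable* if their balls meet, and a *$K$-substitution code* is a family $\mathcal C$ of words no two of which are confusable. Its redundancy is
$$r(\mathcal C)=\log\binom{2^L}{M}-\log|\mathcal C|.$$

Logarithms are binary. We fix $0<\epsilon\le 1/2$, on which implied constants may depend, and write
$$N=ML,\qquad \Lambda=\log(2N/K).$$

**Theorem 1 (Main).** *For all integers $M,L,K$ with $M\le 2^{(1-\epsilon)L}$ and $1\le K\le ML$, there is an explicit $K$-substitution code with redundancy*
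$$O\!\left(K\log\frac{2ML}{K}\right),$$
*whose construction, encoding and decoding are deterministic and take time $(ML)^{O(1/\epsilon)}$ (Section VI). Every $K$-substitution code with these parameters has redundancy $\Omega(K\log(2ML/K))$ (Section IV-B).*

Without the efficiency requirement the comparison with classical codes is sharper. Let $r_0(N,K)$ be the least redundancy of a binary vector-code of length $N$ and minimum distance at least $2K+1$.

**Theorem 2.** *For $M\le 2^{(1-\epsilon)L}$ and every $K\ge1$, there is a $K$-substitution code with redundancy at most*
$$r_0(ML,K)+O\big(K+M^22^{-(1-\epsilon)L}\big).$$
*In particular, the excess is $O(K)$ whenever $M\le 2^{(1-\epsilon)L/2}$.*

We write $d_H$ for Hamming distance, $h$ for binary entropy, and $V_n(j)=\sum_{i\le j}\binom ni$. For $0<\rho\le1/2$ we have $V_n(\rho n)\le 2^{h(\rho)n}$ and
$$V_n(j+1)\le(1+1/\rho)V_n(j)\qquad\text{for integers } j\ge\lfloor\rho n\rfloor. \tag{1}$$

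We use two known tools. The first follows from algebraic-geometry codes, as recalled in Appendix A.

**Lemma 1.** *For integers $n,w\ge1$ and real $k>0$, there is an $\mathbb F_2$-linear map, the $k$-syndrome, from $(\{0,1\}^w)^n$ to*
$$O\big(k(w+\log(2+n/k))\big)$$
*bits, such that a vector can be recovered from its $k$-syndrome and any vector that differs from it in at most $k$ symbols. Construction, evaluation and recovery take time $\mathrm{poly}(n,w)$.*

The kernel of this map is thus an efficiently encodable and decodable code that corrects $k$ symbol errors.

The second tool is the lossless expander of Capalbo, Reingold, Vadhan and Wigderson. We state it in graph form, with surplus left vertices deleted.

**Lemma 2** ([10, Theorem 7.3]). *For every $\eta>0$ there is a constant $C$ such that, for all integers $m,k\ge1$, one can construct in time $\mathrm{poly}(m,k)$ a map $\Gamma:[m]\times[d]\to[B]$ with*
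$$d\le 2^{C(\log\log(4+m/k))^3},\qquad B\le Ckd,$$
*and $|\Gamma(S\times[d])|\ge(1-\eta)d|S|$ for every $S\subseteq[m]$ with $|S|\le k$.*

## III. Previous Work

Besides its constructions, [1] proves that codes of redundancy $2K\log ML+3$ exist. It also proves the lower bound $K\log ML-2K\log K-O(K)$ when $M\le 2^{(1-\epsilon)L}$ and $K\le c\epsilon\sqrt M$, for a constant $c<1$. The survey [6] notes that counting arguments give codes of redundancy $O(K\log(ML/K))$ for large $K$. The new part of the upper bound in Theorem 1 is therefore the explicit construction.

The closest construction is the robust indexing of [2]. Its redundancy is
$$2K\log ML+(12K+2)\log M+O(K^3)+O(K\log\log ML),$$
under the condition $L'+4KL'+2K\log(4KL')\le L$ with $L'=3\log M+4K^2+2$. For fixed $K$, its leading constant is smaller than ours. From [1], [2] we take the ideas of indexing strings by their own data and of storing check bits in a recognizable string.

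Lenz et al. [3] and Wei and Schwartz [5] correct $K$ arbitrarily corrupted strings with about $2KL$ bits. The codes of [4], [5] for $t$ strings with at most $e$ errors each have a term $2te\log L$, which becomes quadratic in $K$ in our model.

Section V is related to set reconciliation. Mitzenmacher and Morgan use rounds with doubling thresholds [7] and hashing at several resolutions [8] in randomized protocols. Gabrys and Farnoud [9] reconcile similar strings through their syndromes. Our Phase 2 is a deterministic scheme of this kind. Used alone it would lose a logarithmic factor, which Phases 1 and 3 avoid. The estimation step in Phase 3 is borrowed from sparse recovery with expanders [11].

The proof of Theorem 2 uses random ball carving in the style of [12]. Permutation-symmetric partitions of a similar kind are studied in [13].

## IV. Bounds

### A. Existential upper bound

We choose an order for the strings of each word so that confusable words receive nearby ordered versions, and then apply a classical code.

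*Proof of Theorem 2.* We may assume $L\ge2/\epsilon$, since otherwise $N$ is bounded. Choose $\delta<1/2$ with $h(\delta)=\epsilon/2$. Call a word *separated* if its strings are at pairwise distance more than $\delta L$. Choosing strings one at a time shows that the fraction of separated words is at least
$$\prod_{i<M}\big(1-iV_L(\delta L)2^{-L}\big)\ge\exp\big(-M^22^{-(1-\epsilon/2)L}\big).$$
It suffices to find a code containing a $2^{-r_0(N,K)-O(K)}$ fraction of the separated words.

An *ordering* of a word is an $M\times L$ matrix whose rows are its strings. Let $\Delta$ denote the least Hamming distance between two words or matrices over all row permutations. It satisfies the triangle inequality.

Suppose that separated words $W,W'$ both produce the set $Y$. When strings of a separated word merge, all but at most one of them suffer more than $\delta L/2$ errors. Hence $M-|Y|\le 2K/(\delta L)$. Match one preimage of each $y\in Y$ in $W$ with one in $W'$, and match the remaining strings arbitrarily. This gives
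$$\Delta(W,W')\le K_1:=\lceil 2K+2K/\delta\rceil. \tag{2}$$

Let $\rho=2^{-48/\delta}$ and $J=\lfloor\rho N\rfloor$. List all $M\times L$ binary matrices in uniformly random order, and let $c(W)$ be the first one with $\Delta(W,c)\le J+K_1$. Call a separated word $W$ *anchored* if it has an ordering $X(W)$ such that

- $d_H(X(W),c(W))\le J$, and
- each row of $X(W)$ is within distance $\delta L/16$ of the same row of $c(W)$.

By separation, at most one ordering satisfies the second condition for a given matrix $c$.

For a fixed ordering $X$ and a uniform $c$ within distance $J$ of it, a given row violates the second condition with probability at most $2^L\rho^{\delta L/16}=2^{-2L}$. So at least $M!\,V_N(J)/2$ matrices would anchor $W$. The matrix $c(W)$ is uniform on a set of at most $M!\,V_N(J+K_1)$ matrices that contains them. By (1), $W$ is anchored with probability $2^{-O(K)}$.

Let $\mathcal A$ be an independent, uniformly random translate of an optimal vector-code of length $N$ and distance at least $2K+1$. Let $\mathcal C$ consist of the anchored words with $X(W)\in\mathcal A$. Its expected size is as required.

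Suppose $W,W'\in\mathcal C$ are confusable. By (2), $\Delta(W',c(W))\le J+K_1$, so $c(W')$ is listed no later than $c(W)$. By symmetry they are equal. Thus $X=X(W)$ and $X'=X(W')$ satisfy $d_H(X_i,X'_i)\le\delta L/8$ for every row $i$.

Let $y_i$ and $y_i'$ be the received versions of $X_i$ and $X_i'$, so that $\{y_i\}=\{y_i'\}$ as sets. Call a row of $X$ or $X'$ *heavy* if it suffers at least $\delta L/4$ errors, and let $a$ be the total number of heavy rows. Call $i$ *ordinary* if neither $X_i$ nor $X'_i$ is heavy and $y_i=y'_i$. Then $d_H(X_i,X'_i)$ is at most the number of errors in these two rows.

If neither row is heavy but $y_i\ne y_i'$, then $y_i=y'_j$ for some $j\ne i$. The row $X'_j$ is heavy, since otherwise $d_H(X'_i,X'_j)<\delta L$. Different such $i$ give different $j$, because rows that are not heavy cannot merge with each other.

Hence at most $2a$ indices are not ordinary. They contribute at most $a\delta L/4$ to $d_H(X,X')$, which is at most the number of errors in the heavy rows. Altogether $d_H(X,X')\le2K$, so $X=X'$ and $W=W'$. ∎

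### B. Lower bound

**Theorem 3.** *If $M\le2^{(1-\epsilon)L}$ and $L\ge20/\epsilon$, then every $K$-substitution code satisfies*
$$r(\mathcal C)\ge K\log\frac{\epsilon ML}{16K}-1.$$

*Proof.* Assume $K\le\epsilon N/16$, as otherwise the claim is trivial. Put $Q=(\epsilon N/16K)^K$, so that $Q\le2^{\epsilon N/16}$. Split each string into a prefix and a suffix of length $n=\lfloor\epsilon L/2\rfloor$. A string is *solitary* in a word if no other string of the word has the same prefix.

Call two words equivalent if they have the same non-solitary strings and their solitary strings have the same prefixes. A class with $j$ solitary strings is a copy of $\{0,1\}^{jn}$, in which $\mathcal C$ has minimum distance at least $2K+1$. If $j\ge M/2$, then $jn\ge\epsilon N/8$. By sphere packing, $\mathcal C$ has density at most $1/V_{jn}(K)\le1/Q$ in such a class.

Now draw a uniform word one string at a time. Each string repeats an earlier prefix with conditional probability at most $2M2^{n-L}\le2^{1-\epsilon L/2}$. Having $j<M/2$ requires at least $M/4$ repetitions, so it has probability at most
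$$2^M2^{(1-\epsilon L/2)M/4}\le2^{-\epsilon N/16}\le1/Q.$$
Thus $\mathcal C$ has density at most $2/Q$. ∎

This proves the lower bound in Theorem 1. For $K\le cN$ with $c$ small, Theorem 3 gives $r(\mathcal C)\ge K\Lambda/2$. For larger $K$, apply it to $\lfloor cN\rfloor$ errors and use $K\Lambda=O(N)$. The finitely many remaining cases have bounded $N$, and in each of them $r(\mathcal C)>0$.

BCH codes give $r_0(N,K)\le K\lceil\log(N+1)\rceil$, so Theorems 2 and 3 also yield the following.

**Corollary 1.** *If $M\le2^{(1-\epsilon)L/2}$ and $K=(ML)^{o(1)}$, then the optimal redundancy is $(1+o(1))K\log ML$.*

## V. Recovering a Set from a Noisy Copy

From now on $M\le2^{(1-\epsilon)L}$. We assume $K\le\mu N$ and $L\ge L_0$, where the small constant $\mu$ and the large constant $L_0$ are chosen last. In all other cases $N=O(K\Lambda)$, and a code with one codeword satisfies Theorem 1. Note that $\log N\le K\Lambda$ and $\Lambda\le2\log N$.

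Let $C_0=48/\epsilon$. We distinguish two cases.

- The strings are *short* if $L<8C_0\log N$. Then we set $\ell=L$.
- Otherwise they are *long*, and $\ell$ is the power of two in $[C_0\log N,2C_0\log N)$.

In both cases $\ell=O(\log N)$ and $\log M\le(1-\epsilon)\ell$. The strings are *very short* if $\ell<24\Lambda/\epsilon$, which can happen only when they are short. We cut each string into consecutive *blocks* of $\ell$ bits, ignoring a leftover part.

Let $K'=\kappa K$, where the constant $\kappa\ge1$ is fixed in Section VI. Let $W$ be a set of $m\le M$ strings. A set $Y$ of at most $M$ strings is *close* to $W$ if there are $W_1\subseteq W$ and $\phi:W_1\to Y$ with
$$\sum_{x\in W_1}d_H(x,\phi(x))+L|W\setminus W_1|+L|Y\setminus\phi(W_1)|\le K'. \tag{3}$$

If $x\in W_1$ and $d_H(x,\phi(x))\le t$, we call both $x\in W$ and $\phi(x)\in Y$ *$t$-light*. All other elements are *$t$-heavy*. For $0<t\le L$, each of $W$ and $Y$ has at most $K'/t$ heavy elements.

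The goal of this section is the following result. Regularity is defined in Subsection A.

**Theorem 4.** *Let $W$ be regular with respect to $\beta\in\mathbb F_{2^\ell}$. There is a summary of $O(K\Lambda)$ bits such that $W$ can be recovered from the summary, $\beta$, $m$, and any set close to $W$. Both computations take time $N^{O(1/\epsilon)}$.*

### A. Regular sets

We identify a string by a nearby codeword of a covering code. The advantage is that $t$ errors leave only about $2^{O(t)}$ candidates for that codeword, whereas they leave $V_\ell(t)$ candidates for a block of the string itself.

Choose $\rho<1/2$ with $h(\rho)=\epsilon/8$, and put $J=\lfloor\rho\ell\rfloor$ and $\theta=2\log(1+1/\rho)$. Cover $\{0,1\}^\ell$ greedily by balls of radius $J$. Each step covers at least a $V_\ell(J)/2^\ell$ fraction of the uncovered points. Thus, in time $2^{O(\ell)}$, we obtain a set of centers $\mathcal Q$ with
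$$|\mathcal Q|\le 2\ell\,2^\ell/V_\ell(J).$$

Let $\mathcal Q_t(x)$ be the set of centers within distance $J+t$ of the first block of $x$. Let $u(x)$ be the lexicographically first element of $\mathcal Q_0(x)$. If the first block is uniform, then (1) gives
$$\mathbb E|\mathcal Q_{2t}(x)|\le2\ell\,2^{\theta t}. \tag{4}$$

Let $T$ be the largest power of two not exceeding $\epsilon\ell/(8\theta)$, so that $T=\Theta(\ell)$. Let $t_0$ be the smallest of $1,2,4,\ldots$ that is at least $\min(K/M,T)$. Put $\mathcal T=\{t_0,2t_0,\ldots,T\}$, and note that $|\mathcal T|\le\Lambda$.

Suppose the strings are not very short. For $t\in\mathcal T$, define
$$w_t=\lceil\log(M\ell)+\theta t+3\Lambda\rceil\le(1-\epsilon/2)\ell. \tag{5}$$
The *label* $g_t(c)$ of a center $c$ consists of the first $w_t$ bits of the product $\beta c$ in $\mathbb F_{2^\ell}$.

**Definition 1.** A string $x\in W$ is *regular in $W$* if the following hold.

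- **(R1)** Unless the strings are very short: for every $t\in\mathcal T$, the only pair $(c,x')\in\mathcal Q_{2t}(x)\times W$ with $g_t(c)=g_t(u(x'))$ is $(u(x),x)$.
- **(R2)** If the strings are long: $x$ differs from every other string of $W$ in at least $\ell/4$ positions of every block.

The set $W$ is *regular* if all its strings are regular in it.

### B. Short strings

For very short strings, the summary is the $4K'$-syndrome of the characteristic vector of $W$. It has $O(KL)=O(K\Lambda)$ bits, and it suffices because $|W\triangle Y|\le4K'$. In all other cases, including that of long strings, we begin as follows.

**Phase 1.** For $t\in\mathcal T$, let $G_t=\{g_t(u(x)):x\in W\}$. The summary contains the $(4K'/t)$-syndrome of the characteristic vector of $G_t$.

Since $Mt/K\le2^\Lambda$, this syndrome has $O((K/t)(\log\ell+t+\Lambda))$ bits. Moreover, $\log\ell=O(\Lambda+t)$. Indeed, either $t\ge K/M$, which gives $\ell\le L\le2^\Lambda t$, or $t=T=\Theta(\ell)$. The total length is therefore
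$$\sum_{t\in\mathcal T}O(K+K\Lambda/t)=O(K\Lambda).$$

The decoder keeps a guess $\hat u(y)$ for each $y\in Y$, initially $u(y)$. For each $t\in\mathcal T$ in increasing order it performs two steps.

1. It recovers $G_t$ from the syndrome and the set $\hat G_t=\{g_t(\hat u(y)):y\in Y\}$.
2. It replaces each $\hat u(y)$ by a center $c\in\mathcal Q_t(y)$ with $g_t(c)\in G_t$, if there is one.

We claim that after round $t$, we have $\hat u(\phi(x))=u(x)$ for every $t$-light $x$.

First, Step 1 succeeds. If $t=t_0>1$, then $t<2K/M$, so $|G_t\triangle\hat G_t|\le2M\le4K'/t$. Otherwise the guesses are already correct on the $(t/2)$-light strings, by induction or because $t=1$. Again $|G_t\triangle\hat G_t|\le4K'/t$.

Second, if $x$ is $t$-light, then
$$u(x)\in\mathcal Q_t(\phi(x))\subseteq\mathcal Q_{2t}(x).$$
By (R1), Step 2 must choose $u(x)$. This proves the claim.

By (R1), the labels $g_T(u(x))$ are distinct. Let $X$ be the $m\times L$ matrix of the strings of $W$, sorted by these labels. The decoder forms a matrix $Z$ whose row $Z_a$ is any $y\in Y$ for which $g_T(\hat u(y))$ is the $a$-th element of $G_T$. If there is none, it sets $Z_a=0$.

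Call row $a$ *right* if $X_a\in W_1$ and $Z_a=\phi(X_a)$, and *wrong* otherwise. Row $a$ can be wrong only if $X_a$ is $T$-heavy or a $T$-heavy element of $Y$ claims its label. Hence
$$Z\text{ has at most }2K'/T\text{ wrong rows.} \tag{6}$$

**Final step.** Once $Z$ has $O(K/L)$ wrong rows, (3) gives $d_H(X,Z)=O(K)$. An $O(K)$-syndrome of $X$, viewed as a binary vector, then yields $X$. It has $O(K\Lambda)$ bits. For short strings $T=\Theta(L)$, so (6) completes the proof of Theorem 4 in that case.

### C. Long strings

It remains to reduce the number of wrong rows from $O(K/\ell)$ to $O(K/L)$. We do so by matching rows on longer and longer prefixes.

**Lemma 3.** *Let $n$ be a power of two with $\ell\le n\le L$. Suppose the decoder has estimates $\tilde X_a\in\{0,1\}^n$, all but $j$ of which are within distance $n/32$ of the first $n$ bits of $X_a$. Let $Z_a$ be a string of $Y$ whose first $n$ bits are nearest to $\tilde X_a$. Then $Z$ has at most $j+64K'/n$ wrong rows.*

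*Proof.* Measure distances on the first $n$ positions, and let light mean $(n/32)$-light. By (R2), distinct rows of $X$ are at distance at least $n/4$. At most $j+32K'/n$ indices have a poor estimate or a heavy row $X_a$.

For any other index, $Z_a$ is within $n/16$ of $\tilde X_a$, and hence within $3n/32$ of $X_a$. If $Z_a$ is light, it is the image of a row within $n/8$ of $X_a$. That row must be $X_a$, so row $a$ is right. Finally, each of the at most $32K'/n$ heavy elements of $Y$ is within $3n/32$ of at most one row. ∎

Fix $\eta=2^{-11}$. Let $D=2^{O(\log^3\Lambda)}$ be a power of two that bounds the degree in Lemma 2 whenever $m/k\le2^\Lambda$. Let $n^*$ be the largest power of two not exceeding $L$, and put
$$n_1=\min\big(n^*,\max(\ell,D)\big),\qquad A=\max(256,\lceil2\ell/T\rceil)=O(1).$$

**Phase 2.** This phase leaves at most $AK'/n_1$ wrong rows. If $n_1=\ell$, this already holds by (6), and the phase is omitted. Otherwise $n_1\le D$, so
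$$\log^2n_1=O(\log^6\Lambda)=O(\Lambda). \tag{7}$$

For $t=1,2,4,\ldots,n_1$, the *$t$-tag* of a row consists of its first $t$ bits and the $t$-syndrome of its first $n_1$ bits. A tag has $O(t\log n_1)$ bits. Put $A_1=2A+2$. The summary contains the $(A_1K'/t)$-syndrome of the vector of the $m$ tags, each tag being one symbol. By (7), the total length is
$$\sum_t O\big((K/t)(t\log n_1+\Lambda)\big)=O(K\Lambda).$$

Before round $t$, the decoder holds a matrix $P$ that agrees with the first $n_1$ columns of $X$ in all but $A_1K'/t$ rows. For $t=1$ it takes $P$ from $Z$, which is valid by (3) and (6). Round $t$ has three steps.

1. The decoder computes the tags of $P$ and corrects them using the syndrome. It now knows all $t$-tags of $X$.
2. If $t>\ell$, it recomputes $Z$ by Lemma 3 with $n=t$ and $j=0$. Otherwise it keeps $Z$. In either case $Z$ has at most $AK'/t$ wrong rows.
3. It corrects the first $n_1$ bits of each $Z_a$ using the $t$-syndrome in the tag, and stores the result in $P$.

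Step 3 succeeds whenever row $a$ is right and $X_a$ is $t$-light. At most $(A+1)K'/t=A_1K'/(2t)$ rows of $P$ remain incorrect, as the next round requires. After the round $t=n_1$, Step 2 gives the stated bound.

**Phase 3.** Let $n_2$ be the smallest power of two that is at least $\max(n_1,K/M)$. Then $n_2\le n^*$, and $Z$ has at most $AK'/n_2$ wrong rows. This follows from Phase 2 if $n_2=n_1$, and from $m\le M<2K/n_2$ otherwise.

We run one round for each power of two $n$ with $n_2\le n<n^*$. There are at most $\Lambda$ such rounds, and in each of them $n\ge n_1\ge D$. The following lemma performs one round.

**Lemma 4.** *Let $k=AK'/n$. Given $O(K)$ bits computed from $X$, the decoder can turn any $Z$ with at most $k$ wrong rows into one with at most $k/2$ wrong rows.*

*Proof.* If $k<1$, no row is wrong and nothing is done. Otherwise take $\Gamma:[m]\times[d]\to[B]$ from Lemma 2, for sets of size at most $\lfloor 2k\rfloor$. Since $m/k\le2^\Lambda$, we have $d\le D\le n$.

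Cut the first $n$ bits of each row into $d$ segments $X_{a,1},\ldots,X_{a,d}$, padded with zeros to length $\lceil n/d\rceil\le2n/d$. We call the pairs $(a,i)$ edges and the elements of $[B]$ buckets. For each bucket $j$, store
$$\sigma_j(X)=\bigoplus_{(a,i):\,\Gamma(a,i)=j}X_{a,i}.$$
This takes $O(kd\cdot n/d)=O(K)$ bits.

The decoder estimates each segment by
$$\tilde X_{a,i}=Z_{a,i}\oplus\sigma_j(X)\oplus\sigma_j(Z),\qquad j=\Gamma(a,i).$$
The error in this estimate is the sum of $X_{a',i'}\oplus Z_{a',i'}$ over the *other* edges $(a',i')$ in the same bucket.

We claim that fewer than $k/4$ rows have more than $n/32$ errors in their estimate. Suppose not. Choose a set $F$ of such rows with $k/4\le|F|\le k$, and let $S$ be the set of wrong rows.

By expansion, at most $2\eta d|S\cup F|\le4\eta dk$ edges of $S\cup F$ share a bucket with another edge of $S\cup F$. Their segments account for at most $8\eta kn$ errors.

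The remaining edges of $F$ lie in distinct buckets, and all other edges in those buckets belong to right rows. By (3), they account for at most $K'=kn/A$ errors in total. Therefore
$$\frac{kn}{128}<\Big(8\eta+\frac1A\Big)kn\le\frac{kn}{128},$$
a contradiction.

Lemma 3 now gives a new matrix $Z$ with at most $k/4+64K'/n\le k/2$ wrong rows. ∎

Phase 3 uses $O(K\Lambda)$ bits and leaves at most $AK'/n^*=O(K/L)$ wrong rows. The final step of Subsection B recovers $X$. Every step takes time $2^{O(\ell)}\mathrm{poly}(N)$, so Theorem 4 is proved. ∎

## VI. Codes for Any Number of Substitutions

We now construct the code of Theorem 1. Two tasks remain: turning an arbitrary message into a regular set, and storing the summary inside the codeword. The first is done by a short random seed, which the encoder finds by exhaustive search. The second is done by special strings called *markers*.

**Parameters.** Choose $0<\gamma<1/32$ so small that $h(2\gamma)\le\epsilon/4$ and that, for every $H$, the binary codes of Lemma 1 of length at most $H$ correct $\gamma H$ errors with redundancy at most $\epsilon H/8$. Set $\kappa=1+1/\gamma$ and $b=\lfloor K/L\rfloor$.

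A *record* consists of three elements of $\mathbb F_{2^\ell}$, a list of $b$ strings, a summary from Theorem 4, and the $K$-syndrome of a binary vector of length at most $L$. We pad it to a fixed length $R=\Theta(K\Lambda)$ with $R\ge\max(3\ell,K)$. For a sufficiently large integer constant $C_1$, put
$$H=\min(L,C_1R),\qquad s=\lceil C_1R/H\rceil,\qquad \tau=\gamma H,$$
$$p=H-\lceil\log s\rceil-\lceil\epsilon H/4\rceil,\qquad m=M-s.$$

These parameters have the following properties.

- We have $C_1R\le sH\le2C_1R$. For small $\mu$ we also have $C_1R\le N$, and hence $b\le s\le M$.
- If $H<L$, then $s=1$ and $\tau>2K$.
- For short strings, $H=L$ and $p>0$. For long strings, $H\ge3\ell$ and $p\ge H/2$.

**Markers.** The *outer code* is the code of Lemma 1 of length $s$, over symbols of $\lfloor\epsilon H/8\rfloor$ bits, that corrects $2K/\tau$ symbol errors. Since $k\log(2+s/k)\le k+s$, its redundancy is $O(K+s)$, with a constant independent of $C_1$. Its dimension is therefore at least $\epsilon C_1R/16-O(K)\ge R$ bits, so it can encode a record.

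The *inner code* is a binary code of length $H-p$ that corrects $\tau$ errors. By the choice of $\gamma$, it can encode an index $i\in[s]$ together with one outer symbol.

Marker $i$ begins with $p$ zeros, followed by the inner encoding of $i$ and the $i$-th outer symbol. If $H<L$, the single marker has $L-H$ further positions. We call them its *tail* and use them for message bits.

**Scrambling.** A *seed* is a triple $(\alpha,\alpha',\beta)\in\mathbb F_{2^\ell}^3$ with $\alpha\ne0$. It defines a permutation $\pi$ of $\{0,1\}^L$ as follows. If the first block of a string is $v$, then $\pi$ replaces that block by $\alpha v+\alpha'$ and adds $\alpha v+\alpha'$ to every other block.

Given a set $U$, call a string of $\pi(U)$ *bad* if it is not regular in $\pi(U)$ or if its first $p$ bits have weight at most $2\tau$.

**Lemma 5.** *If $U$ is a set of at most $M$ strings with distinct first blocks, then for some seed at most $b$ strings of $\pi(U)$ are bad.*

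The proof is in Appendix B.

A message consists of a set $U$ of $m+b$ strings with distinct first blocks, and a tail of $L-H$ bits. Integers are mapped to such messages by a standard combinatorial numbering of the set of first blocks, with all other bits free.

**Encoding:**

1. Search the at most $2^{3\ell}$ seeds for one that satisfies Lemma 5.
2. Remove exactly $b$ strings from $\pi(U)$, including all bad ones. The remaining set $W$ is regular and has $m$ strings.
3. Form the record from the seed, the removed strings, the summary of $W$, and the $K$-syndrome of the tail.
4. Encode the record and the tail into $s$ markers. Output the union of $W$ and the markers.

The markers have distinct indices, and they differ from the strings of $W$ in their first $p$ bits. So the output has exactly $M$ strings.

**Decoding:**

1. Call a received string *marker-like* if its first $p$ bits have weight at most $\tau$. Let $Y$ be the set of all other received strings.
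2. Apply the inner decoder to each marker-like string. For each $i\in[s]$, take the outer symbol from any string that decodes to index $i$, or zero if there is none. Apply the outer decoder to obtain the record.
3. Recover $W$ from $Y$ by Theorem 4. If $H<L$, correct the tail using its syndrome.
4. Restore the removed strings and apply $\pi^{-1}$.

To verify the decoder, call a transmitted string *damaged* if it suffers more than $\tau$ errors. There are at most $K/\tau$ damaged strings, and none if $H<L$. An undamaged marker is received as marker-like and is decoded correctly. An undamaged string of $W$ is received in $Y$.

The $i$-th outer symbol can therefore be wrong only if marker $i$ is damaged or a damaged string claims index $i$. This affects at most $2K/\tau$ symbols, so Step 2 recovers the record.

Let $W_1$ consist of the strings of $W$ that are received in $Y$, and let $\phi$ map each to its received version. Every string of $W\setminus W_1$ is damaged, and every string of $Y\setminus\phi(W_1)$ comes from a damaged marker. Thus the left side of (3) is at most $K$ if $H<L$, and at most $K+LK/\tau=K'$ if $H=L$. So $Y$ is close to $W$, and Step 3 recovers $W$. When $H<L$ there is exactly one marker-like string, and its tail has at most $K$ errors. Hence the message is recovered.

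**Redundancy.** The number of choices for $U$ is
$$\binom{2^\ell}{m+b}2^{(m+b)(L-\ell)}\ge\frac12\binom{2^L}{m+b}.$$
For short strings this holds because $\ell=L$, and for long strings because $2^\ell\ge2M^2$. Also, $\binom{2^L}{M}\le2^{sL}\binom{2^L}{m+b}$. Since either $H=L$ or $s=1$, we obtain
$$r(\mathcal C)\le1+sL-(L-H)=1+sH\le1+2C_1R=O\!\left(K\log\frac{2ML}{K}\right).$$

All steps take time $2^{O(\ell)}\mathrm{poly}(N)=N^{O(1/\epsilon)}$. This completes the proof of Theorem 1. ∎

## VII. Conclusions and Future Work

For $M\le2^{(1-\epsilon)L}$ and every number of substitutions, the optimal redundancy of the sliced channel is $\Theta(K\log(2ML/K))$, and polynomial-time codes attain this order.

Three questions remain. First, our constants are large, and the codes of Theorem 2 are not explicit. We do not know an efficient construction within $O(K)$ bits of a given classical code for all $K$. Second, we do not know whether the term $M^22^{-(1-\epsilon)L}$ in Theorem 2 is needed. Third, our results do not cover $M=2^{(1-o(1))L}$. There the covering radius in Phase 1 must be $o(L)$, and our bound of $O(K)$ bits per round no longer holds.

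## Appendix A: Proof of Lemma 1

This use of algebraic-geometry codes is known; see, for example, [17]. We give the details needed to cover all parameters.

For $k<1$ use the empty map, and for $k\ge n$ use the identity. Otherwise we may take $k$ to be an integer. Let $z$ be the least power of two with $z\ge8+n/k$, and let $q=z^2$. Split each symbol into $\lceil w/\log q\rceil$ elements of $\mathbb F_q$, and treat the resulting vectors separately. It suffices to find an $\mathbb F_q$-linear code of length $n$, with $O(k)$ checks, that corrects $k$ errors efficiently.

If $k\le z$, then $n\le q$ and a Reed–Solomon code suffices. Otherwise let $g$ be the least power of two with $g\ge k$. Write $g=z^i/e$, where $i\ge2$ and $e<z$ is a power of two.

The $i$-th field $F_i$ of the Garcia–Stichtenoth tower over $\mathbb F_q$ has the following properties [14].

- Its genus is at most $z^i$.
- It has $(z-1)z^i$ rational places arising from complete splitting, and a totally ramified rational place $P_\infty$.
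- The extension $F_i/F_{i-1}$ is Galois of degree $z$.

Let $E$ be the fixed field of a subgroup of order $e$, and let $P$ be its place below $P_\infty$. Then $E$ has at least $(z-1)g\ge n$ other rational places. By the Hurwitz formula, its genus is at most $g+1$.

Put $a=2k+3(g+1)=O(k)$. If $a\ge n$, the identity map suffices. Otherwise take as checks the evaluations of a basis of $\mathcal L_E(aP)$ at $n$ of these places. There are at most $a+1$ checks, and the basic algorithm [16] corrects $k$ errors in polynomial time.

The required evaluation matrices are also computable in polynomial time. For $j\le a$, the space $\mathcal L_E(jP)$ is the invariant subspace of $\mathcal L_{F_i}(ejP_\infty)$. The evaluations of the latter space at the split places are computed by [15], and the subgroup acts by permuting those places. Evaluation is injective because $ej<(z-1)z^i$, so linear algebra finds the invariant subspace. ∎

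## Appendix B: Proof of Lemma 5

Choose the seed uniformly. Each block of a scrambled string is then uniform. For two distinct strings, the pair of blocks in any given position is uniform on a set of $2^\ell(2^\ell-1)$ pairs. Hence any event about this pair has at most twice the probability it would have for independent uniform blocks.

We show that the expected number of bad strings is at most $K/L$, which proves the lemma.

*Condition (R1).* Fix a string $x$ and $t\in\mathcal T$. A pair $(c,x')$ with $c\ne u(x')$ satisfies $g_t(c)=g_t(u(x'))$ with probability $2^{-w_t}$ over $\beta$.

For $x'\ne x$, the event $u(x')\in\mathcal Q_{2t}(x)$ requires the first block of $x'$ to lie within distance $J$ of a center in $\mathcal Q_{2t}(x)$. By (5), its probability is at most
$$2\,\mathbb E|\mathcal Q_{2t}(x)|\,V_\ell(J)2^{-\ell}\le2\,\mathbb E|\mathcal Q_{2t}(x)|\,2^{-w_t}.$$

By (4), the condition fails for this $x$ and $t$ with probability at most $6M\ell\,2^{\theta t-w_t}\le6\cdot2^{-3\Lambda}$. Since $K/L=2M2^{-\Lambda}$ and $\Lambda$ is large, the expected number of strings violating (R1) is at most
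$$6M\Lambda2^{-3\Lambda}\le K/(2L).$$

*The other conditions, for long strings.* By Hoeffding's inequality, a uniform block has weight less than $\ell/4$ with probability at most $e^{-\ell/8}\le N^{-12}$. So the expected number of strings that violate (R2) or have a block of weight less than $\ell/4$ is at most
$$ML(2M+1)N^{-12}\le K/(2L).$$
The first $p\ge H/2$ bits of a string contain at least $H/(4\ell)$ blocks. If each has weight at least $\ell/4$, these bits have weight at least $H/16>2\tau$.

*The weight condition, for short strings.* Here $H=\ell=L$. The expected number of strings whose first $p$ bits have weight at most $2\tau$ is at most
$$MV_L(2\gamma L)2^{-p}\le4s\,2^{-\epsilon L/2}.$$
Since $\Lambda\le2L$, we have $s\le2C_1R/L=O(K)$. The expectation is therefore at most $K/(2L)$ once $L_0$ is large enough. ∎
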